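\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title[Bernstein's inequality over $\F_q(\!(t)\!)$]{On Bernstein's inequality for mod $p$ representations of reductive groups over $\F_q(\!(t)\!)$}
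\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split, simply connected, almost simple group over $\F_q(\!(t)\!)$, with dual Coxeter number $h^\vee$. We prove that every non-trivial smooth mod $p$ representation of $G$ has Gelfand--Kirillov dimension at least $c_p(h^\vee-1)$, where $c_p\geq 1/32$ depends only on $p$ and tends to $1$ as $p\to\infty$. The inequality is false with $c_2=1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q=p^f$ be a prime power, $F=\F_q(\!(t)\!)$ and $\cO=\F_q[\![t]\!]$. Let $\mathbf G$ be a split, simply connected, almost simple group over $\F_q$, with dual Coxeter number $h^\vee$. Put $G=\mathbf G(F)$ and $K=\mathbf G(\cO)$, and let $K_n$ be the kernel of $K\to\mathbf G(\cO/t^n)$. Our representations have coefficients in a field $k$ of characteristic $p$.

The size of a non-zero smooth representation $\pi$ of $G$ is measured by its (lower) Gelfand--Kirillov dimension
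\[\delta(\pi):=\liminf_{n\to\infty}\frac1n\log_q\dim_k\pi^{K_n}\ \in[0,\infty].\]
For irreducible complex representations of $p$-adic groups, the analogous number is governed by the nilpotent orbits in the local character expansion. Since the smallest non-zero nilpotent orbit has dimension $2h^\vee-2$, the expected lower bound is $h^\vee-1$; such a bound is called a \emph{Bernstein inequality}. Henniart and Vign\'eras \cite[Question 1.1]{HV} ask, for any local field and any field of coefficients, whether the dimensions of the congruence invariants of an admissible representation of finite length are eventually polynomial in $p^n$, and of which degree. They treat $\GL_N(D)$ with coefficients of characteristic different from $p$. In characteristic $p$, a more basic problem comes first.
\medskip

\textbf{Question}. If $G$ acts non-trivially on $\pi$, must $\dim_k\pi^{K_n}$ grow exponentially? How does $\delta(\pi)$ compare with $h^\vee-1$?
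\medskip

For finite extensions of $\Q_p$ there are several results in this direction. Ardakov and Wadsley \cite{AW} prove a Bernstein inequality for Iwasawa modules with coefficients of characteristic $0$. With mod $p$ coefficients, Timmins \cite{Tim} excludes dimension $1$ when the field is not $\Q_p$, and Zhao \cite{ZH} determines the dimension for $\GL_2$ and its inner form under a Casimir condition. All of them work with the noetherian Iwasawa algebra of a compact open subgroup.

Over $F$ this tool is missing. Worse, the answer for the compact group is negative: $\SL_2(\cO)$ acts admissibly on the $\F_q$-vector space $(F/\cO)^2$, and the $K_n$-invariants have dimension $2n$. The classification in \cite{AHHV} describes irreducible admissible representations by parabolic induction from supersingular ones. For the latter we know of no earlier exponential lower bound over $F$, even when $\mathbf G=\SL_2$.

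We prove the following, with no assumption of admissibility or irreducibility.

\begin{theorem}\label{thm:main}
Let $\pi$ be a smooth $k$-representation of $G$ on which $G$ acts non-trivially.
\begin{itemize}
\item[(i)] We have $\delta(\pi)\geq\frac1{32}(h^\vee-1)$.
\item[(ii)] If $\ell\geq 8$ is an integer and $p\geq 96\ell^2+5$, then
\[\delta(\pi)\geq\Big(1-\frac4\ell\Big)\cdot\log_p\Big(\frac{p-5}{96\ell^2}\Big)\cdot(h^\vee-1).\]
\end{itemize}
\end{theorem}

\begin{remark}
Taking $\ell=\lfloor\log p\rfloor$ for large $p$ gives
\[\delta(\pi)\geq\Big(1-O\Big(\frac{\log\log p}{\log p}\Big)\Big)(h^\vee-1),\]
with an absolute implied constant, independent of $f$ and $\mathbf G$. For $\SL_N$, the locally constant functions on $\mathbb P^{N-1}(F)$ have $\delta=N-1=h^\vee-1$. So (ii) is asymptotically optimal in type $A$.
\end{remark}

The first half of the Question has a positive answer for all reductive groups.

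\begin{corollary}\label{cor:reductive}
Let $\mathbf G'$ be a connected reductive group over $F$, and let $\pi$ be a smooth $k$-representation of $G'=\mathbf G'(F)$. Assume that the unipotent radical of some parabolic subgroup of $G'$ acts non-trivially on $\pi$. Then, for every point $x$ of the building, the invariants under the Moy--Prasad subgroups satisfy $\liminf_n\frac1n\log\dim_k\pi^{G'_{x,n}}>0$.
\end{corollary}

The factor in front of $h^\vee-1$ in Theorem \ref{thm:main} cannot simply be dropped, and the theorem does not extend to central extensions of $G$.

\begin{theorem}\label{thm:E8}
Assume that $\mathbf G$ is of type $E_8$, so that $h^\vee-1=29$, and that $q=p$.
\begin{itemize}
\item[(i)] If $p=2$, then $G$ has a non-trivial irreducible admissible $\F_2$-representation $\pi$ with $\delta(\pi)\leq 24$.
\item[(ii)] For every $p$, there is a non-trivial projective $\F_p$-representation $V$ of $G$, restricting to a smooth representation of $K$, such that $\dim V^{K_n}\leq 2^{28(n-1)}$ for all $n\geq1$.
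\end{itemize}
\end{theorem}

We do not determine the infimum of $\delta(\pi)$ for a fixed $p$. In particular, we leave open whether $\delta(\pi)\geq h^\vee-1$ holds for all large $p$.
\medskip

Here is the plan of the proof of Theorem \ref{thm:main}. Let $z:F\to G$ be the root subgroup of the highest root, and let $v$ be fixed by the pro-$p$ Iwahori subgroup. The first step shows that $z(F)$ acts on $v$ with a large index of nilpotence: some product of at least $(m-1)(p-1)f/2$ elements of the augmentation ideal of $z(t^{-m}\cO)$ does not kill $v$. To find this product we move $v$ along an apartment of the tree of $\SL_2(F)$, as is done for other purposes in \cite{Pa,BP,Hu}, and count the carries in the base $p$ digits of the characters of $\F_q^\times$ which occur.

The second step turns nilpotence into dimension. The group $z(F)$ is the centre of a Heisenberg group. If $g$ lies in this group and $y$ is a suitable element fixing $v$, then $y\cdot gv=z(x)\cdot gv$, where $x$ depends on $y$ and $g$. Thus $gv$ is an ``eigenvector'' of $y$ with eigenvalue in the group algebra of $z(F)$. Over $\mathbb C$, distinct eigenvalues would give linear independence, as in the Stone--von Neumann theorem. Here differences of eigenvalues are nilpotent, so each use of Lagrange interpolation consumes part of the product found in the first step. (Interpolation with unipotent nodes also appears in Arsovski's proof of the $p$-adic Kakeya conjecture \cite{Ars}.) When $p$ is large, the first $n/\ell$ steps of the apartment pay for almost all the coordinates of $g$.
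\medskip

The two steps occupy Sections \ref{sec:SL2} and \ref{sec:criterion}. In Section \ref{sec:main} we apply them to commuting subgroups of $G$, which makes the constants independent of $\mathbf G$, and obtain Theorem \ref{thm:main} and Corollary \ref{cor:reductive}. Section \ref{sec:E8} can be read on its own; it proves Theorem \ref{thm:E8} using the basic representation of the affine Lie algebra.

\subsection{Notation}
Invariants commute with extension of scalars, so in Sections \ref{sec:SL2}--\ref{sec:main} we assume $\F_q\subset k$. For an integer $0\leq a\leq q-1$, write $a=\sum_{i=0}^{f-1}a_ip^i$ with $0\leq a_i\leq p-1$, and put $|a|=\sum_ia_i$. Indices of digits are read modulo $f$. We write $a\preceq b$ if $a_i\leq b_i$ for all $i$. With the convention $0^0=1$, we have in $k$, for $e\geq0$,
\begin{equation}\label{eq:sum}
-\sum_{\lambda\in\F_q}\lambda^e=\begin{cases}1&\text{if $e$ is a positive multiple of $q-1$,}\\0&\text{otherwise.}\end{cases}
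\end{equation}
We fix a split maximal torus $\mathbf T$ of $\mathbf G$, with root system $\Phi$, a set of positive roots, and root homomorphisms $x_\alpha:F\to G$ as in \cite{St}. The symbol $\delta_{x,y}$ is the Kronecker delta.

\section{Mod $p$ representations of $\SL_2(F)$}\label{sec:SL2}

In this section $z(x)=\smatr1x01$ and $h(u)=\smatr u00{u^{-1}}$.

\subsection{The group algebra of $\F_q$}
Define $X_0,\dots,X_{q-1}$ in the group algebra $k[\F_q]$ of the additive group by
\begin{equation}\label{eq:defX}
[x]=\sum_{a=0}^{q-1}x^aX_a\qquad(x\in\F_q).
\end{equation}
This is the basis dual to the functions $x^a$. We have $X_0=1$, and the automorphism $[x]\mapsto[\lambda x]$ multiplies $X_a$ by $\lambda^a$. Expanding $[x+y]=[x][y]$ gives
\[X_aX_b=\binom{a+b}aX_{a+b},\]
where $X_c:=0$ for $c\geq q$. Put $Y_i:=X_{p^i}$. By Lucas' theorem,
\begin{equation}\label{eq:Y}
k[\F_q]=k[Y_0,\dots,Y_{f-1}]/(Y_0^p,\dots,Y_{f-1}^p),\qquad X_a=\prod_i\frac{Y_i^{a_i}}{a_i!}.
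\end{equation}

\subsection{Quotients of principal series of $\SL_2(\F_q)$}\label{ss:finite}
We let $k[\F_q]$ act on representations of $\SL_2(\F_q)$ through $z$. Let $v\neq0$ be a vector in such a representation which is fixed by the \emph{lower} unipotent subgroup and is an eigenvector of $h(\F_q^\times)$. We attach to it an integer $\rho=\rho(v)$ such that
\[h(\lambda)v=\lambda^{-\rho}v,\]
taking $\rho=0$ if $v$ is fixed by $\SL_2(\F_q)$, and $1\leq\rho\leq q-1$ otherwise. We also put
\[\cS=\cS(v):=\{0\leq a\leq q-1:\ X_av\neq0\}.\]
By \eqref{eq:Y}, if $a\in\cS$ and $b\preceq a$ then $b\in\cS$. The next lemma reflects the known submodule structure of principal series (\cite{BS}, \cite[\S2]{BP}). We give a direct proof.

\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[(i)] We have $\rho\in\cS$.
\item[(ii)] If $a\in\cS$, $a_i\leq p-2$ and $a_i\notin\{\rho_i-1,\rho_i\}$, then $a+p^i\in\cS$.
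\item[(iii)] If $a$ is maximal in $\cS$ for $\preceq$, then $X_av$ is fixed by $z(\F_q)$, and $h(\lambda)$ acts on it by $\lambda^{2a-\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (iii), every $Y_i$ kills $X_av$, and $h(\lambda)z(x)h(\lambda)^{-1}=z(\lambda^2x)$; this gives both claims.

For (i) and (ii), consider the permutation module on the set $\F_q^2$ of column vectors, and its element $u=-\sum_{y\neq0}y^{-\rho}[(0,y)]$. Up to scalars, $u$ has $q+1$ translates, and their supports are disjoint. So $u$ generates the representation induced from the character by which the lower Borel subgroup acts on $v$. Hence every relation satisfied by $u$ is satisfied by $v$.

We pair the permutation module with the functions $x^my^n$, which for $0\leq m,n\leq q-1$ form a basis of its dual. The pairing $\langle z(c)u,x^my^n\rangle$ is $c^m$ if $m+n\equiv\rho\pmod{q-1}$, and is $0$ otherwise. Thus, for $0\leq m\leq q-1$,
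\begin{equation}\label{eq:pair1}
\langle X_au,x^my^n\rangle=\begin{cases}1&\text{if $m=a$ and $m+n\equiv\rho\pmod{q-1}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $X_b^-$ denote $X_b$ acting through $c\mapsto\smatr10c1$. For any $u'$ and $0\leq n\leq q-1$,
\begin{equation}\label{eq:pair2}
\langle X_b^-u',x^my^n\rangle=\binom nb\langle u',x^{m+b}y^{n-b}\rangle.
\end{equation}
When combining these formulas, we use that $x^m=x^{m-(q-1)}$ as functions if $m\geq q$.

(i) The case $\rho=0$ is clear. If $1\leq\rho\leq q-2$, then \eqref{eq:pair1} and \eqref{eq:pair2} give $X_\rho^-X_\rho u=u+X_{q-1}u$. So $X_\rho v=0$ would imply $X_{q-1}v=0$ and then $v=0$. If $\rho=q-1$, then $v$ is fixed by the lower Borel subgroup, and the sum of its $q+1$ translates is $\smatr01{-1}0v-X_{q-1}v$. This sum is fixed by $\SL_2(\F_q)$ and $v$ is not, so $X_{q-1}v\neq0$.

(ii) If $a=0$, then $\rho_i\geq2$ and we apply (i). Otherwise $0<a<q-1$ and $a\neq\rho$, so there is a unique $0\leq n\leq q-1$ with $a+n\equiv\rho\pmod{q-1}$. The two formulas give
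\[X_{p^i}^-X_{a+p^i}u=n_iX_au.\]
Now either $a+n=\rho$ or $a+n+1=\rho+q$. In both cases $a_i+n_i+c\equiv\rho_i\pmod p$ for a carry $c\in\{0,1\}$. The assumptions on $a_i$ therefore force $n_i\neq0$, and so $X_{a+p^i}v\neq0$.
\end{proof}

\subsection{Extremal vectors}\label{ss:extremal}
In the rest of this section, $\pi$ is a smooth representation of $\SL_2(F)$ \emph{without non-zero invariant vectors}.

For $j\geq0$, let $P_j=d_j\SL_2(\cO)d_j^{-1}$, where $d_j=\smatr{t^{-j}}001$. Its natural map to $\SL_2(\F_q)$ sends $z(xt^{-j})$ to $z(x)$ and $h(\lambda)$ to $h(\lambda)$, for $x\in\F_q$ and $\lambda\in\F_q^\times$. Let $I_j\subset P_j$ be the preimage of the upper unipotent subgroup. It contains $z(t^{-j}\cO)$ and $h(1+t\cO)$. For $j\geq 1$, the preimage in $P_j$ of the lower unipotent subgroup is $I_{j-1}$. The groups $P_j$ and $P_{j+1}$ generate $\SL_2(F)$.

\begin{definition}
A vector of $\pi$ is \emph{$j$-extremal} if it is non-zero, fixed by $I_j$, and an eigenvector of $h(\F_q^\times)$.
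\end{definition}

Write $X_a^{(j)}$ and $Y_i^{(j)}$ for the images of $X_a$ and $Y_i$ under $[x]\mapsto z(xt^{-j})$. If $v$ is $(j-1)$-extremal, then $P_j$ acts through $\SL_2(\F_q)$ on the span of $P_jv$. So \S\ref{ss:finite} defines $\rho(v)$ and $\cS(v)=\{a:X_a^{(j)}v\neq0\}$.

\begin{lemma}\label{lem:carry}
Let $v$ be $(j-1)$-extremal and $\rho=\rho(v)$. Let $a$ be a maximal element of $\cS(v)$ such that $2a_i>\rho_i$ whenever $\rho_i>0$. Then $v'=X_a^{(j)}v$ is $j$-extremal. If $\rho'=\rho(v')$, the integers $e_i:=\rho'_i+2a_i-\rho_i$ satisfy
\[\sum_ie_i\geq(p-1)f,\qquad e_i\geq p-3\quad\text{for all }i.\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite}(iii), $v'$ is $j$-extremal and $\sum_ie_ip^i\equiv0\pmod{q-1}$. We have $0\leq e_i\leq3(p-1)$. Moreover, the $e_i$ are not all zero. This is clear if $\rho\neq0$. If $\rho=0$, then $v'=v$ is fixed by $P_j$, hence not by $P_{j+1}$, and so $\rho'\neq0$.

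It follows that
\[c_i:=\frac1{q-1}\sum_{l=0}^{f-1}e_{i+l}\,p^l\]
belongs to $\{1,2,3\}$ for every $i$. Since $e_i=pc_{i+1}-c_i$, both inequalities follow.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $v_0$ be $0$-extremal. There are integers $0\leq a^{(j)}\leq q-1$, for $j\geq1$, such that each $v_j:=X^{(j)}_{a^{(j)}}v_{j-1}$ is $j$-extremal and
\[\sum_{j=1}^m|a^{(j)}|\geq\frac{(m-1)(p-1)f}2\qquad\text{for all }m\geq1.\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite}(i), we may choose $a^{(j)}\succeq\rho(v_{j-1})$ maximal in $\cS(v_{j-1})$. Summing the first inequality of Lemma \ref{lem:carry} over $j$ gives
\[2\sum_{j=1}^m|a^{(j)}|+|\rho(v_m)|-|\rho(v_0)|\geq m(p-1)f,\]
and $|\rho(v_m)|\leq(p-1)f$.
\end{proof}

\subsection{Two consecutive steps}
For large $p$, we need a non-vanishing monomial in which \emph{every} index $i$ has a large exponent. We obtain it from two consecutive steps. Put
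\[A_j:=k\big[z(\F_qt^{-j}+\F_qt^{-j-1})\big].\]
This commutative algebra is generated by the $Y_i^{(j)}$ and the $Y_i^{(j+1)}$.

\begin{proposition}\label{prop:two}
Assume $p\geq7$, and let $v$ be $(j-1)$-extremal. There are $w\in A_jv$ and $J\subset\Z/f\Z$ with the following properties, where $Z_i:=Y_i^{(j+1)}$ for $i\in J$, $Z_i:=Y_i^{(j)}$ for $i\notin J$, and $Z:=\prod_iZ_i$.
\begin{itemize}
\item[(a)] $Y_i^{(j)}w=0$ for all $i\in J$.
\item[(b)] $A_jZ^{(p-5)/2}w$ contains a $(j+1)$-extremal vector.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho=\rho(v)$, $\cS=\cS(v)$ and $J_0=\{i:\rho_i\leq(p-1)/2\}$. By Lemma \ref{lem:finite}(i), there are elements $b\in\cS$ with $b_i\geq\rho_i$ for $i\in J_0$ and $b_i=0$ for $i\notin J_0$. Choose $b$ maximal among them, and put
\[J=\{i\in J_0:\ b_i=\rho_i\}.\]
By Lemma \ref{lem:finite}(ii), $b_i=p-1$ for $i\in J_0\setminus J$. Define $b'\preceq b$ by replacing each of these digits $p-1$ with $\rho_i+1$, and put $w=X_{b'}^{(j)}v$.

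Suppose that $b'+p^i\in\cS$ for some $i\in J$. Lemma \ref{lem:finite}(ii) lets us raise the digits indexed by $J_0\setminus J$ to $p-1$. This gives $b+p^i\in\cS$, contrary to the choice of $b$. So (a) holds.

Starting from $b$, the same lemma lets us raise the $i$-th digit from $0$ to $\rho_i-1$ for every $i\notin J_0$. Let $a$ be a maximal element of $\cS$ above the result. The maximality of $b$ gives $a_i=b_i$ for $i\in J_0$. For $i\notin J_0$ we have $\rho_i\geq4$, so $2a_i\geq2\rho_i-2>\rho_i$. Hence Lemma \ref{lem:carry} applies to $v'=X_a^{(j)}v$. With $\rho'=\rho(v')$, we obtain
\[\begin{array}{ll}
\rho'_i\geq p-3-\rho_i\geq(p-5)/2&\text{for }i\in J,\\[2pt]
a_i-b'_i=p-2-\rho_i\geq(p-3)/2&\text{for }i\in J_0\setminus J,\\[2pt]
a_i-b'_i\geq\rho_i-1\geq(p-1)/2&\text{for }i\notin J_0.
\end{array}\]
Choose $a'\succeq\rho'$ maximal in $\cS(v')$. Then $X_{a'}^{(j+1)}X_a^{(j)}v$ is $(j+1)$-extremal. By \eqref{eq:Y} and the three inequalities, $X_{a'}^{(j+1)}X_a^{(j)}$ is divisible by $Z^{(p-5)/2}X_{b'}^{(j)}$ in $A_j$. This proves (b).
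\end{proof}

\section{An independence criterion}\label{sec:criterion}

\subsection{Interpolation on $\F_q$}
Let $\Pol_B\subset k[\sigma]:=k[\sigma_0,\dots,\sigma_{f-1}]$ be the space of polynomials of degree $\leq B$ in each variable. For $s\in\F_q$, let $\fq_s$ be the ideal generated by the $(\sigma_i-s^{p^i})^3$.

\begin{lemma}\label{lem:interp}
\begin{itemize}
\item[(i)] For $0\leq a\leq q-1$, there is $S\subset\F_q$ with $|S|=\prod_i(a_i+1)$ such that the functions $s\mapsto s^b$, for $b\preceq a$, span all functions $S\to k$.
\item[(ii)] For $2\leq B\leq p-1$, there are $S\subset\F_q$ with $|S|\geq((B-1)/3)^f$, and $L_x\in\Pol_B$ for $x\in S$, such that $L_x\equiv\delta_{x,s}\pmod{\fq_s}$ for all $x,s\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $s^b$ are linearly independent on $\F_q$, so their matrix of values has an invertible maximal minor.

(ii) Choose $S$ maximal such that $\Pol_B\to\prod_{s\in S}k[\sigma]/\fq_s$ is surjective. Suppose $3^f|S|<(B-1)^f$. Then some non-zero $Q\in\Pol_{B-2}$ lies in $\fq_s$ for every $s\in S$. The one-variable polynomial $Q(x,x^p,\dots,x^{p^{f-1}})$ is non-zero of degree $<q$, so it does not vanish at some $s_0\in\F_q$; necessarily $s_0\notin S$. The space $Q\cdot\Pol_2\subset\Pol_B$ maps onto $k[\sigma]/\fq_{s_0}$, and maps to zero in $k[\sigma]/\fq_s$ for $s\in S$. This contradicts the maximality of $S$.
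\end{proof}

\subsection{Separating sets}
Let $\Psi\subset\Phi$ be a closed irreducible root subsystem, with the positive roots inherited from $\Phi$. Let $\theta$ be its highest root, and let $G_\Psi\subset G$ be generated by its root subgroups. Put
\[\Xi:=\{\beta\in\Psi:\langle\beta,\theta^\vee\rangle=1\},\qquad r:=h^\vee(\Psi)-1.\]
The roots in $\Xi$ are positive. We have $|\Xi|=2r-2$, because $r$ is the pairing of $\theta^\vee$ with the half sum of the positive roots of $\Psi$. The set $\Xi$ is stable under $\beta\mapsto\theta-\beta$. For $\beta,\gamma\in\Xi$, the groups $x_\beta(F)$ and $x_\gamma(F)$ commute with $x_\theta(F)$. They commute with each other unless $\beta+\gamma=\theta$, in which case
\begin{equation}\label{eq:comm}
x_\beta(b)x_\gamma(c)x_\beta(b)^{-1}=x_\gamma(c)\,x_\theta(N_{\beta,\gamma}bc),\qquad N_{\beta,\gamma}\in\{\pm1,\pm2,\pm3\}.
\end{equation}
Let $H_n(\Psi)$ be the group generated by $x_\theta(t^{-2n}\cO)$ and the $x_\beta(t^{-n}\cO)$ for $\beta\in\Xi$.

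We use the notation of Section \ref{sec:SL2} through the homomorphism $\SL_2(F)\to G_\Psi$ attached to $\theta$, so that $z=x_\theta$ and $h=\theta^\vee$. In this section $\pi$ is a smooth representation of $G$ in which this $\SL_2(F)$ fixes no non-zero vector. We assume that $p\geq7$ or that $\Psi=\{\pm\theta\}$.

\begin{definition}\label{def:sep}
A vector $v\in\pi$ is \emph{adapted} to $\Psi$ if it is $0$-extremal and fixed by $x_\beta(\cO)$ for all $\beta\in\Xi$. A finite set $\Sigma\subset G_\Psi$ \emph{separates} $v$ if there are a non-zero $v'\in k[G_\Psi]v$ and elements $R_g\in k[G_\Psi]$, for $g\in\Sigma$, such that
\[R_g\,g'v=\delta_{g,g'}\,v'\qquad\text{for all }g,g'\in\Sigma.\]
\end{definition}

If $\Sigma$ separates $v$, the vectors $gv$ for $g\in\Sigma$ are linearly independent.

\subsection{Eigenvalues}
A \emph{list of coordinates} is a sequence $(\gamma_1,\nu_1),\dots,(\gamma_M,\nu_M)$ in $(\Xi\cup\{\theta\})\times\Z_{>0}$ such that
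\begin{itemize}
\item the entries with $\gamma_l=\theta$ come after all the others;
\item among the entries with a given root, $\nu_l$ is strictly decreasing.
\end{itemize}
For $s\in\F_q^M$ and $1\leq l\leq M$, put
\[g_l(s):=x_{\gamma_l}(s_lt^{-\nu_l})\,x_{\gamma_{l+1}}(s_{l+1}t^{-\nu_{l+1}})\cdots x_{\gamma_M}(s_Mt^{-\nu_M}),\qquad g_{M+1}(s):=1.\]
These elements commute with $z(F)$, hence with all the algebras $A_j$.

Fix $l$ and write $(\gamma,\nu)=(\gamma_l,\nu_l)$. Let $e\geq2$ be an integer, even if $p=2$. For $\lambda\in\F_q$, define
\[y_e(\lambda):=\begin{cases}x_{\theta-\gamma}(N_{\theta-\gamma,\gamma}^{-1}\lambda t^e)&\text{if }\gamma\in\Xi,\\ h(u),\ \text{ where $u\in1+t\cO$ and }u^2=1+\lambda t^e,&\text{if }\gamma=\theta.\end{cases}\]
In both cases
\begin{equation}\label{eq:conj}
y_e(\lambda)\,g_l(s)\,y_e(\lambda)^{-1}=g_l(s)\,z(\lambda t^e\xi),\qquad\xi:=\sum_{l'\geq l,\ \gamma_{l'}=\gamma}s_{l'}t^{-\nu_{l'}}.
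\end{equation}
For $\gamma\in\Xi$ this follows from \eqref{eq:comm}, and for $\gamma=\theta$ it holds because $g_l(s)=z(\xi)$. Note that $\xi\equiv s_lt^{-\nu}+s^-t^{1-\nu}\pmod{t^{2-\nu}\cO}$ for some $s^-\in\F_q$. Finally, put
\[E_{e,0}:=1,\qquad E_{e,b}:=-\sum_{\lambda\in\F_q}\lambda^{q-1-b}\,y_e(\lambda)\in k[G_\Psi]\quad(1\leq b\leq q-1).\]
These operators depend on $l$, but not on $s$.

\begin{lemma}\label{lem:eigen}
Let $v$ be $(j-1)$-extremal and fixed by $x_\beta(\cO)$ for all $\beta\in\Xi$.
\begin{itemize}
\item[(i)] Assume that $\nu-j\geq2$, and that $\nu-j$ is even if $p=2$. Then
\[E_{\nu-j,b}\,g_l(s)w=g_l(s)\,s_l^bX_b^{(j)}w\qquad\text{for all }w\in A_jv.\]
\item[(ii)] Assume that $\nu-j\geq3$ and that $p$ is odd. For each $i$ there is $\varepsilon_i\in A_j$, depending on $s$, such that $\varepsilon_i^3=0$ and, for all $w\in A_jv$,
\[E_{\nu-j-1,p^i}\,g_l(s)w=g_l(s)\big(s_l^{p^i}Y_i^{(j+1)}+(s^-)^{p^i}Y_i^{(j)}+\varepsilon_i\big)w.\]
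\end{itemize}
\end{lemma}

\begin{proof}
The group $z(t^{1-j}\cO)$ fixes $A_jv$ pointwise. So does $y_e(\lambda)$: it fixes $v$, and since $e\geq2$ it commutes with $z(t^{-j-1}\cO)$ modulo $z(t^{1-j}\cO)$. By \eqref{eq:conj}, we get
\begin{align*}
y_{\nu-j}(\lambda)\,g_l(s)w&=g_l(s)\,z(\lambda s_lt^{-j})w,\\
y_{\nu-j-1}(\lambda)\,g_l(s)w&=g_l(s)\,z(\lambda s^-t^{-j})\,z(\lambda s_lt^{-j-1})w.
\end{align*}
Expand the right-hand sides by \eqref{eq:defX} and apply \eqref{eq:sum}. The first line gives (i). The second shows that $E_{\nu-j-1,p^i}$ acts through
\[\sum_{a+a'\equiv p^i\ (\mathrm{mod}\ q-1)}(s^-)^as_l^{a'}\,X_a^{(j)}X_{a'}^{(j+1)}.\]
For a term of this sum, the integer $N=\sum_{m=0}^{f-1}(a_{i+m}+a'_{i+m})p^m$ is congruent to $1$ modulo $q-1$ and is at most $2(q-1)$. Hence $N\in\{1,q\}$. The terms with $N=1$ are the two displayed in (ii). If $N=q$, then
\[(a_{i-1}+a'_{i-1})p^{f-1}\geq q-2(p^{f-1}-1),\]
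so $a_{i-1}+a'_{i-1}\geq p-1$. The sum $\varepsilon_i$ of these terms therefore lies in $\mathfrak a^{p-1}$, where $\mathfrak a$ is the ideal $(Y_{i-1}^{(j)},Y_{i-1}^{(j+1)})$. Since $\mathfrak a^{2p-1}=0$, we have $\varepsilon_i^3=0$.
\end{proof}

\subsection{Construction of separating sets}

\begin{proposition}\label{prop:allp}
Let $v$ be adapted to $\Psi$ and $n\geq2$. Then $v$ is separated by a subset of $H_n(\Psi)$ with at least $q^{(n-2)/2}$ elements.
\end{proposition}

\begin{proof}
Take $a^{(j)}$ and $v_j$ as in Proposition \ref{prop:chain}, with $v_0=v$. The $v_j$ lie in $k[z(F)]v$, so they are fixed by $x_\beta(\cO)$ for $\beta\in\Xi$. Let $S_j$ be the set attached to $a^{(j)}$ by Lemma \ref{lem:interp}(i). We use the list of coordinates $(\theta,2n-j)$ for $1\leq j\leq n-1$, and let $s$ run over $\prod_{j=1}^{n-1}S_j$.

Fix $j$ and $x\in S_j$, and put $a=a^{(j)}$. Choose $\varphi_b\in k$ such that $\sum_{b\preceq a}\varphi_by^b=\delta_{x,y}$ for $y\in S_j$, and set
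\[R_{j,x}:=z(-xt^{j-2n})\sum_{b\preceq a}\varphi_b\binom ab^{-1}X_{a-b}^{(j)}\,E_{2n-2j,b}.\]
As $2n-2j$ is even and at least $2$, Lemma \ref{lem:eigen}(i) gives
\[R_{j,x}\,g_j(s)v_{j-1}=\delta_{x,s_j}\,g_{j+1}(s)v_j.\]
Thus $R_{n-1,x_{n-1}}\cdots R_{1,x_1}$ sends $g_1(s)v$ to $v_{n-1}\neq0$ if $s=(x_j)_j$, and to $0$ otherwise. So the elements $g_1(s)$ are distinct and separate $v$.

By convexity, $c+1\geq p^{c/(p-1)}$ for $0\leq c\leq p-1$. Hence Proposition \ref{prop:chain} gives $\prod_j|S_j|\geq p^{(n-2)f/2}$.
\end{proof}

\begin{proposition}\label{prop:largep}
Let $\ell\geq3$ and $m\geq2$ be integers, put $n=\ell m$, and assume $p-5\geq24r\ell$. Let $v$ be adapted to $\Psi$. Then $v$ is separated by a subset of $H_n(\Psi)$ with at least
\[\Big(\frac{p-5}{24r\ell}\Big)^{2fr(n-2m-2)}\]
elements.
\end{proposition}

\begin{proof}
Form a list of coordinates from the pairs
\[(\beta,\nu)\ \text{ with }\beta\in\Xi,\ 2m+2<\nu\leq n,\qquad(\theta,\nu)\ \text{ with }4m+4<\nu\leq2n.\]
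Its length is $M=2r(n-2m-2)$. Put $D=2r\ell$. Since $M\leq mD$, we can cut the list into $m$ consecutive blocks (possibly empty) of at most $D$ entries each.

Let $B=\lfloor(p-5)/(2D)\rfloor$, so that $6\leq B\leq p-1$. Take $S$ and $L_x$ as in Lemma \ref{lem:interp}(ii). Since $B-1\geq(p-5)/(4D)$, we have $|S|\geq((p-5)/(24r\ell))^f$. It remains to show that the $g_1(s)$, for $s\in S^M$, are distinct and separate $v$.

We treat the blocks in order. Let the $\mu$-th block consist of the indices $l_0\leq l<l_1$, and put $j=2\mu-1$. Suppose given a $(j-1)$-extremal vector $v_{j-1}\in k[z(F)]v$; for the first block take $v_0=v$. We will find a $(j+1)$-extremal vector $v_{j+1}\in k[z(F)]v$ and, for each $(x_l)\in S^{l_1-l_0}$, an element of $k[G_\Psi]$ which for all $s\in S^M$ sends
\begin{equation}\label{eq:block}
g_{l_0}(s)v_{j-1}\longmapsto\prod_{l_0\leq l<l_1}\delta_{x_l,s_l}\cdot g_{l_1}(s)v_{j+1}.
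\end{equation}
Composing these elements over the $m$ blocks proves the proposition.

Apply Proposition \ref{prop:two} to $v_{j-1}$ to obtain $w$, $J$, $Z_i$ and $Z$. Fix $l$ in the block, and note that $\nu_l-j\geq3$. Put
\[T_i:=E_{\nu_l-j-1,p^i}\quad(i\in J),\qquad T_i:=E_{\nu_l-j,p^i}\quad(i\notin J).\]
By Lemma \ref{lem:eigen} and Proposition \ref{prop:two}(a), the operator $T_i$ preserves the $A_j$-module $g_l(s)A_jw$. It acts there as multiplication by
\[s_l^{p^i}Z_i+\varepsilon_i\in A_j,\qquad\text{where }\varepsilon_i^3=0.\]
For $x\in S$, write $L_x=\sum_b\varphi_b\prod_i\sigma_i^{b_i}$ with $0\leq b_i\leq B$, and set
\[\widetilde L_x:=\sum_b\varphi_b\prod_iZ_i^{B-b_i}T_i^{b_i}\in k[G_\Psi],\]
the products being taken in any fixed order. The congruence $L_x\equiv\delta_{x,s_l}\pmod{\fq_{s_l}}$ means that
\[L_x=\delta_{x,s_l}+\sum_b\psi_b\prod_i(\sigma_i-s_l^{p^i})^{b_i},\]
where $\psi_b\in k$, and $b$ runs over the tuples with $0\leq b_i\leq B$ for all $i$ and $b_i\geq3$ for some $i$. Homogenize this identity to degree $B$ in each variable. We find that $\widetilde L_x$ acts on $g_l(s)A_jw$ by
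\[\delta_{x,s_l}Z^B+\sum_b\psi_b\prod_iZ_i^{B-b_i}\varepsilon_i^{b_i}=\delta_{x,s_l}Z^B.\]
Consequently $R_{l,x}:=x_{\gamma_l}(-xt^{-\nu_l})\widetilde L_x$ satisfies
\[R_{l,x}\,g_l(s)w'=\delta_{x,s_l}\,g_{l+1}(s)Z^Bw'\qquad\text{for all }w'\in A_jw.\]

Now apply to $g_{l_0}(s)v_{j-1}$ an element of $A_j$ taking $v_{j-1}$ to $w$, and then the $R_{l,x_l}$ in order. The result is $\prod_l\delta_{x_l,s_l}\cdot g_{l_1}(s)Z^{B(l_1-l_0)}w$. We have $B(l_1-l_0)\leq BD\leq(p-5)/2$. So by Proposition \ref{prop:two}(b), some element of $A_j$ takes $Z^{B(l_1-l_0)}w$ to a $(j+1)$-extremal vector $v_{j+1}$. Applying this element gives \eqref{eq:block}.
\end{proof}

\section{The main result}\label{sec:main}

Recall that $G$ is generated by its root subgroups, is perfect, and is simple modulo its centre \cite{St}.

\begin{lemma}\label{lem:mautner}
In a smooth representation of $G$, a vector fixed by the subgroup $\SL_2(F)$ attached to a root $\theta$ is fixed by $G$.
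\end{lemma}

\begin{proof}
The vector is fixed by some $K_c$ and by $\theta^\vee(t)$. Hence it is fixed by $x_\alpha(F)$ whenever $\langle\alpha,\theta^\vee\rangle\neq0$. The group generated by these root subgroups is normalized by the remaining ones. It is thus a non-central normal subgroup, and so equals $G$.
\end{proof}

Fix a smooth representation $\pi$ on which $G$ acts non-trivially, and put $\bar\pi=\pi/\pi^G\neq0$. Since $G$ is perfect, $\bar\pi^G=0$. By Lemma \ref{lem:mautner}, Section \ref{sec:criterion} applies to $\bar\pi$.

The pro-$p$ Iwahori subgroup of $K$ attached to the positive roots has non-zero invariants in $\bar\pi$. Choose an eigenvector $v$ of $\mathbf T(\F_q)$ among them; it is adapted to every $\Psi$. Choose a lift $\tilde v\in\pi$ of $v$, and $c\geq1$ such that $K_c$ fixes $\tilde v$.

\begin{proposition}\label{prop:product}
Let $\Psi_1,\dots,\Psi_u\subset\Phi$ be closed irreducible subsystems such that the groups $G_{\Psi_i}$ commute pairwise. Let $\theta_i$ be their highest roots, and put
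\[\mu=\sum_i\theta_i^\vee,\qquad\kappa=\max_{\alpha\in\Phi}\langle\alpha,\mu\rangle.\]
Let $n\geq1$. Assume that every vector of $\bar\pi$ adapted to $\Psi_i$ is separated by a subset of $H_n(\Psi_i)$ with at least $N_i$ elements. Then $\dim_k\pi^{K_{c+\kappa n}}\geq N_1\cdots N_u$.
\end{proposition}

\begin{proof}
Put $v^{(0)}=v$. Inductively, choose such a set $\Sigma_i$ separating $v^{(i-1)}$, and let $v^{(i)}\in k[G_{\Psi_i}]v^{(i-1)}$ be the non-zero vector of Definition \ref{def:sep}. This is possible because, the groups commuting, $v^{(i)}$ is still adapted to $\Psi_{i'}$ for $i'>i$. For $g_i,g_i'\in\Sigma_i$ we have
\[R_{g_u}\cdots R_{g_1}\,g'_u\cdots g'_1v=\prod_i\delta_{g_i,g_i'}\cdot v^{(u)}.\]
Hence the vectors $g\tilde v$, for $g=g_u\cdots g_1$ with $g_i\in\Sigma_i$, are linearly independent.

Let $a=\mu(t^n)$. The $\Psi_i$ are pairwise orthogonal, so $aH_n(\Psi_i)a^{-1}\subset K$. Also $a^{-1}K_{c+\kappa n}a\subset K_c$, so $K_{c+\kappa n}$ fixes $a\tilde v$. Since $K_{c+\kappa n}$ is normal in $K$, it fixes all the independent vectors $ag\tilde v=(aga^{-1})\,a\tilde v$.
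\end{proof}

As $\dim_k\pi^{K_n}$ is non-decreasing in $n$, we may estimate $\delta(\pi)$ along any arithmetic progression.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The system $\Phi$ contains $u$ pairwise orthogonal long positive roots $\theta_1,\dots,\theta_u$, where $u$ is as follows.
\[\begin{array}{c|ccccccccc}
\Phi&A_{N-1}&B_N&C_N&D_N&E_6&E_7&E_8&F_4&G_2\\\hline
h^\vee-1&N-1&2N-2&N&2N-3&11&17&29&8&3\\
u&\lfloor N/2\rfloor&2\lfloor N/2\rfloor&N&2\lfloor N/2\rfloor&4&7&8&4&1
\end{array}\]
In every case $u\geq(h^\vee-1)/4$. Take $\Psi_i=\{\pm\theta_i\}$. The $G_{\Psi_i}$ commute, because $\theta_i\pm\theta_{i'}$ is too long to be a root. For $\alpha\in\Phi$, Bessel's inequality gives
\[\sum_i|\langle\alpha,\theta_i^\vee\rangle|\leq\sum_i\langle\alpha,\theta_i^\vee\rangle^2\leq4,\]
so $\kappa\leq4$. Propositions \ref{prop:allp} and \ref{prop:product} now give $\dim_k\pi^{K_{c+4n}}\geq q^{u(n-2)/2}$. Hence $\delta(\pi)\geq u/8\geq(h^\vee-1)/32$.

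(ii) We first choose $\Psi_1,\dots,\Psi_u$ as in Proposition \ref{prop:product} such that, with $r_i=h^\vee(\Psi_i)-1$,
\begin{equation}\label{eq:blocks}
\kappa=2,\qquad r_i\leq4\ell,\qquad\sum_ir_i\geq(1-2/\ell)(h^\vee-1).
\end{equation}
If $h^\vee-1\leq4\ell$, take $u=1$ and $\Psi_1=\Phi$. Since $\ell\geq8$, this covers the exceptional types. Otherwise $\Phi$ is classical with $N>2\ell$, and we use the standard coordinates $e_1,\dots,e_N$.

In type $C_N$, take $\Psi_i=\{\pm2e_i\}$ for $1\leq i\leq N$, so that $r_i=1$. In the other types, cut $\{1,\dots,N\}$ into intervals of lengths $n_i$ with $\ell\leq n_i\leq2\ell$. Let $\Psi_i$ consist of the long roots supported on the $i$-th interval. In type $A_{N-1}$, it is of type $A_{n_i-1}$ and $r_i=n_i-1$. In types $B_N$ and $D_N$, it is of type $D_{n_i}$ and $r_i=2n_i-3$. In all these cases the coordinates of $\mu$ lie in $\{0,\pm1\}$, and \eqref{eq:blocks} holds.

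Put $\eta=\log_p\big((p-5)/(96\ell^2)\big)\geq0$. Since $24r_i\ell\leq96\ell^2\leq p-5$, Propositions \ref{prop:largep} and \ref{prop:product} give, for $m\geq2$,
\[\log_q\dim_k\pi^{K_{c+2\ell m}}\geq2\eta\,(\ell m-2m-2)\sum_ir_i.\]
Divide by $2\ell m$ and let $m\to\infty$. We obtain $\delta(\pi)\geq(1-2/\ell)^2\eta\,(h^\vee-1)$, which implies (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reductive}]
For an almost $F$-simple isotropic factor $\mathbf H$ of $\mathbf G'$, let $H^+$ be the subgroup of $\mathbf H(F)$ generated by the unipotent radicals of its parabolic subgroups. By assumption, some $H^+$ acts non-trivially on $\pi$. By Tits' simplicity theorem \cite{Tits}, the kernel of this action is central.

By \cite[Thm.~7.2]{BT}, there is a homomorphism $\varphi:\SL_2\to\mathbf H$ over $F$ with central kernel. The group $\varphi(\SL_2(F))$ lies in $H^+$ and is not central, so it acts non-trivially on $\pi$. Apply Proposition \ref{prop:allp} and the proof of Proposition \ref{prop:product} to $\pi\circ\varphi$. We get a vector $\tilde v$ and, for each $n\geq2$, at least $q^{(n-2)/2}$ independent vectors $g\tilde v$ with $g\in\varphi(\SL_2(\cO)h(t^n))$. These elements $g$ move $x$ by a distance $O(n)$. Since $\tilde v$ is smooth, there is a constant $C$ such that $G'_{x,Cn}$ fixes all the $g\tilde v$.
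\end{proof}

\section{An example in type $E_8$}\label{sec:E8}

In this section $\mathbf G$ is of type $E_8$ and $q=p$. Roots are normalized by $(\alpha,\alpha)=2$.

\subsection{The basic representation}
Let $V_\Z$ be Borcherds' integral form \cite{Bor} of the vertex algebra of the $E_8$ lattice; see \cite{FLM} for the complex theory. It is graded in non-negative degrees by free abelian groups of finite rank. Its degree $0$ part is $\Z\vac$. Its degree $1$ part is the Chevalley lattice $\fg_\Z$, spanned by $e_\alpha=e^\alpha$ and $h_\alpha=\alpha(-1)\vac$ for $\alpha\in\Phi$. For $x\in\fg_\Z$, the mode $x(m)$ lowers the degree by $m$. These modes make $V_\Z\otimes\mathbb C$ the basic representation of the affine Lie algebra.

We use two facts from \cite[Thm.~3.3, Prop.~3.6]{DG}.
\begin{itemize}
\item[(a)] $V_\Z$ is generated as a vertex algebra by the $e_\alpha$. Hence it is spanned by the vectors $x_1(-m_1)\cdots x_d(-m_d)\vac$ with $x_i\in\fg_\Z$ and $m_i\geq1$.
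\item[(b)] The invariant bilinear form, for which $x(m)$ has adjoint $-x(-m)$, is unimodular on each graded piece of $V_\Z$.
\end{itemize}
Garland's lattice \cite{Ga1} is generated from $\vac$ by the divided powers of the $e_\alpha(m)$. It contains $V_\Z$ by (a), and the form is integral on it. So it equals $V_\Z$ by (b).

Put $V=V_\Z\otimes\F_p$ and $\fg=\fg_\Z\otimes\F_p$. For $\sigma=\sum_m\sigma_mt^m\in F$, we can now define
\[\tilde x_\alpha(\sigma)=\prod_m\exp(\sigma_me_\alpha(m))\in\GL(V).\]
By \cite{Ga2}, these operators satisfy the Steinberg relations, and $x_\alpha(\sigma)\mapsto\tilde x_\alpha(\sigma)$ defines a projective representation of $G$ on $V$, the ambiguity being a scalar in $\F_p^\times$. It is non-trivial, since $\tilde x_\alpha(t^{-1})\vac=\vac+e_\alpha$.

The group $K$ is generated by the $x_\alpha(\cO)$, and the operators $\tilde x_\alpha(\cO)$ fix $\vac$. So we obtain a true action of $K$ by requiring that it fix $\vac$. A vector of degree $\leq d$ is fixed by the $x_\alpha(t^{d+1}\cO)$, and these generate a group containing $K_{2d+2}$. Hence the action of $K$ is smooth.

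\subsection{A quadratic algebra}
The formula for the vertex operator of $e^\alpha$ gives the following identities in $V_\Z$:
\[e_\alpha(-1)e_\beta(-1)\vac=\begin{cases}0&\text{if }(\alpha,\beta)\geq1,\\ \pm e^{\alpha+\beta}&\text{if }(\alpha,\beta)=0,\\ \pm h_\alpha(-1)e_{\alpha+\beta}(-1)\vac&\text{if }(\alpha,\beta)=-1,\end{cases}\]
\[\pm2e_\alpha(-1)e_{-\alpha}(-1)\vac=h_\alpha(-1)^2\vac+h_\alpha(-2)\vac,\qquad h_\alpha(-1)e_\alpha(-1)\vac=e_\alpha(-2)\vac.\]
Let $R$ be the quotient of $\Sym(\fg)$ by the corresponding quadratic relations, with the same signs:
\begin{equation}\label{eq:rel}
\begin{array}{ll}
e_\alpha e_\beta=0&\text{if }(\alpha,\beta)\geq1,\\
e_\alpha e_\beta=\pm e_{\alpha'}e_{\beta'}&\text{if }(\alpha,\beta)=0\text{ and }\alpha+\beta=\alpha'+\beta',\\
e_\alpha e_\beta=\pm h_\alpha e_{\alpha+\beta}&\text{if }(\alpha,\beta)=-1,\\
h_\alpha^2=\pm2e_\alpha e_{-\alpha},\quad h_\alpha e_\alpha=0&\text{for all }\alpha.
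\end{array}
\end{equation}
This is a version of Zhu's $C_2$-algebra \cite{Zhu}. The next lemma is in the spirit of the spanning theorem of Gaberdiel and Neitzke \cite{GN}.

\begin{lemma}\label{lem:power}
For $n\geq1$, we have $\dim V^{K_n}\leq(\dim R)^{n-1}$.
\end{lemma}

\begin{proof}
Let $w\in V^{K_n}$ and $m\geq n$. The operator $\tilde x_\alpha(t^m)-1-e_\alpha(m)$ lowers the degree by at least $2m$. So $e_\alpha(m)$ kills the component of $w$ of top degree. The group $\mathbf G(\F_p)$ preserves the grading and normalizes $K_n$, and the conjugates of the $e_\alpha$ under it span $\fg$. Hence this component is killed by $x(m)$ for all $x\in\fg$. By (b), it follows that
\[\dim V^{K_n}\leq\dim W,\qquad W:=V\Big/\sum_{x\in\fg,\ m\geq n}x(-m)V.\]

Filter $W$ by the number $d$ of factors in (a). Then $\mathrm{gr}\,W$ is a quotient of $\Sym(\fg_1\oplus\dots\oplus\fg_{n-1})$ by a homogeneous ideal $\mathfrak b$. Here $\fg_m=\{x_m\}$ is a copy of $\fg$, with $x_m$ the symbol of $x(-m)$; we put $x_m=0$ for $m\geq n$.

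Each relation $\sum c\,xy=0$ in \eqref{eq:rel} comes from an identity $\sum c\,x(-1)y(-1)\vac=x'(-2)\vac$ in $V_\Z$, with $x'\in\fg_\Z$. Applying the divided power of order $2m-2$ of the translation operator gives
\[\sum c\sum_{\substack{i+i'=2m\\ i,i'\geq1}}x(-i)y(-i')\vac=(2m-1)\,x'(-2m)\vac.\]
Therefore $\sum c\sum_{i+i'=2m}x_iy_{i'}\in\mathfrak b$. Give $\fg_i$ the weight $i^2$. For $m<n$, the part of weight $2m^2$ of this element is $\sum c\,x_my_m$, and all its other terms have larger weight. So the ideal of lowest weight forms of $\mathfrak b$ contains the relations \eqref{eq:rel} in each $\Sym(\fg_m)$. Passing to this ideal does not change the Hilbert function, so $\dim W\leq\dim R^{\otimes(n-1)}$.
\end{proof}

\begin{lemma}\label{lem:R}
We have $\dim R<2^{28}$, and $\dim R<2^{24}$ if $p=2$.
\end{lemma}

\begin{proof}
We first show that $e_\alpha e_\beta e_\gamma=0$ in $R$ when $\alpha,\beta,\gamma$ are pairwise orthogonal. The Weyl group is transitive on the lattice vectors of norm $4$, so in the usual coordinates $\epsilon_1,\dots,\epsilon_8$ we may assume $\alpha+\beta=2\epsilon_1$. Then $\gamma=\pm\epsilon_i\pm\epsilon_{i'}$ with $i,i'\geq2$. For a suitable sign, the root $\alpha'=\epsilon_1\pm\epsilon_i$ satisfies $(\alpha',\gamma)=1$, and $\beta'=2\epsilon_1-\alpha'$ is a root. Hence $e_\alpha e_\beta e_\gamma=\pm e_{\beta'}e_{\alpha'}e_\gamma=0$.

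Let $R_0\subset R$ be the subalgebra generated by the $h_\alpha$. By \eqref{eq:rel}, the previous paragraph and induction on the number of factors $e_\alpha$, the $R_0$-module $R$ is generated by the products $\prod_{\gamma\in\Gamma}e_\gamma$, where $\Gamma\subset\{\pm\alpha,\pm\beta\}$ for some orthogonal roots $\alpha,\beta$. There are $240$ roots, each orthogonal to $126$ others. Counting the sets $\Gamma$ by their size, we find
\[1+240+(120+15120)+15120+3780=34381\]
of them.

The last line of \eqref{eq:rel} gives $h_\alpha^3=0$, and $h_\alpha^2=0$ if $p=2$. Since $R_0$ is generated by the $h_\alpha$ for the eight simple roots, $\dim R_0\leq3^8$, and $\dim R_0\leq2^8$ if $p=2$. Finally $34381\cdot3^8<2^{28}$ and $34381\cdot2^8<2^{24}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
Part (ii) follows from Lemmas \ref{lem:power} and \ref{lem:R}.

Let $p=2$. Since $\F_2^\times$ is trivial, $V$ is a smooth representation of $G$, and $\dim V^{K_n}\leq2^{24(n-1)}$. In particular $V^{K_1}=\F_2\vac$. As $K_1$ is a pro-$2$ group, every non-zero subrepresentation of $V$ contains $\vac$. So the subrepresentation $\pi$ generated by $\vac$ is irreducible. It is non-trivial and admissible, and $\delta(\pi)\leq24$.
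\end{proof}

\begin{remark}
The growth exponent of $V$ is at most $28\log_p2$, which tends to $0$ as $p\to\infty$. So both parts of Theorem \ref{thm:main} fail for projective representations when $p$ is large. Our proof uses a true action in Lemma \ref{lem:carry}, where $h(\F_q^\times)$ must act in the same way as a subgroup of $P_j$ and as a subgroup of $P_{j+1}$.
\end{remark}

\begin{thebibliography}{AHHV17}

\bibitem[AHHV17]{AHHV} N.~Abe, G.~Henniart, F.~Herzig and M.-F.~Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[AW13]{AW} K.~Ardakov and S.~Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. \textbf{178} (2013).

\bibitem[Ars24]{Ars} B.~Arsovski, \emph{The $p$-adic Kakeya conjecture}, J. Amer. Math. Soc. \textbf{37} (2024).

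\bibitem[BS00]{BS} M.~Bardoe and P.~Sin, \emph{The permutation modules for $\GL(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$}, J. London Math. Soc. \textbf{61} (2000).

\bibitem[Bor86]{Bor} R.~Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. USA \textbf{83} (1986).

\bibitem[BT65]{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965).

\bibitem[BP12]{BP} C.~Breuil and V.~Pa\v{s}k\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[DG12]{DG} C.~Dong and R.~L.~Griess Jr., \emph{Integral forms in vertex operator algebras which are invariant under finite groups}, J. Algebra \textbf{365} (2012); arXiv:1201.3411.

\bibitem[FLM88]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

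\bibitem[GN03]{GN} M.~Gaberdiel and A.~Neitzke, \emph{Rationality, quasirationality and finite $W$-algebras}, Comm. Math. Phys. \textbf{238} (2003).

\bibitem[Gar78]{Ga1} H.~Garland, \emph{The arithmetic theory of loop algebras}, J. Algebra \textbf{53} (1978).

\bibitem[Gar80]{Ga2} H.~Garland, \emph{The arithmetic theory of loop groups}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[HV23]{HV} G.~Henniart and M.-F.~Vign\'eras, \emph{Representations of $\GL_n(D)$ near the identity}, arXiv:2305.06581.

\bibitem[Hu12]{Hu} Y.~Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu \textbf{11} (2012).

\bibitem[Pa\v{s}07]{Pa} V.~Pa\v{s}k\=unas, \emph{On the restriction of representations of $\GL_2(F)$ to a Borel subgroup}, Compos. Math. \textbf{143} (2007).

\bibitem[Ste68]{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

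\bibitem[Tim23]{Tim} J.~Timmins, \emph{The canonical dimension of modules for Iwasawa algebras}, arXiv:2306.09696.

\bibitem[Tit64]{Tits} J.~Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. \textbf{80} (1964).

\bibitem[Zha26]{ZH} J.~Zhao, with an appendix by Y.~Hu, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, arXiv:2611.04350.

\bibitem[Zhu96]{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
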